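\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\Rl}{\mathcal R^{\log}}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gm}{\mathfrak m}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
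\DeclareMathOperator{\Res}{Res}
\newcommand{\pf}{\noindent{\bf Proof}\hspace{.1in}}
\newcommand{\qed}{\hfill\mbox{\rule{1.2mm}{3mm}}\par\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The Kontsevich complexes of degenerating families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mochizuki identified the Kontsevich complexes of a function with the relative de Rham complexes of a $V$-filtration. We extend his theorem to log smooth families over a base of any dimension, with coefficients in an admissible variation of mixed Hodge structure. The function may have poles along the singular fibres. For flat projective families we deduce that every step of the irregular Hodge filtration has locally free direct images. We prove that the graded pieces are locally free exactly when the Gauss--Manin connection is regular, and we compute its Deligne--Malgrange lattices on suitable models.

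\vspace{.1in}
\noindent
Keywords: Kontsevich complex, $V$-filtration, irregular Hodge filtration, degeneration.

\vspace{.1in}
\noindent
14F10, 14D07, 32S35.
\end{abstract}

\section{Introduction}

\subsection{Degenerations of functions}

Let $f$ be a morphism from a smooth projective variety to $\PP^1$, with poles in a normal crossing divisor. The Kontsevich complexes of $f$ take the place of the logarithmic de Rham complex when $d$ is twisted by $df$. Esnault, Sabbah and Yu \cite{ESY} proved Kontsevich's conjecture that their hypercohomology with respect to $\lambda d+\tau df$ has dimension independent of $(\lambda,\tau)$ (see also \cite{KKP}). Mochizuki \cite[Theorem 1.1]{Moc} found a local reason for this: the Kontsevich complexes are the relative de Rham complexes of the $V$-filtration along $\tau=0$ of the twistor $\mathcal D$-module attached to $\tau f$.

The logarithmic de Rham complex continues to work when the variety degenerates. Its direct images are the canonical extensions of the Hodge bundles \cite{Ste,IKN}. Our purpose is to obtain the corresponding form of Mochizuki's theorem. A new phenomenon has to be taken into account, because critical values may tend to infinity and make the Gauss--Manin connection irregular.

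\paragraph{$\cR$-modules}
We work with complex algebraic varieties and the Zariski topology. A \emph{pair} $(Y,E_Y)$ is a smooth connected quasi-projective variety with a simple normal crossing divisor. A morphism of pairs $h:(Z,D_Z)\to(Y,E_Y)$ is required to satisfy $h^{-1}(E_Y)\subset D_Z$. Let $\cR_Y$ and $\Rl_Y$ be the subalgebras of $\mathcal D_Y[\lambda]$ generated over $\cO_Y[\lambda]$ by $\lambda\Theta_Y$ and by $\lambda\Theta_Y(\log E_Y)$, respectively. A module is \emph{strict} if it is flat over $\C[\lambda]$.

A \emph{chart} is an affine open subset of $Y$ with \'etale coordinates $t_1,\dots,t_r$, $y_{r+1},\dots,y_n$, in which the components of $E_Y$ are the $\{t_j=0\}$. We put $\theta_j=\lambda t_j\partial_{t_j}$. On a chart, a real divisor supported on $E_Y$ is a vector $\gamma\in\R^r$. We write $e_j$ for the standard basis and $\one=\sum e_j$.

\paragraph{$V$-filtrations}
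Let $\cM$ be an $\cR_Y(*E_Y)$-module. A \emph{$V$-filtration} of $\cM$ is an increasing exhaustive family of coherent $\Rl_Y$-submodules $U_\gamma$, indexed by the real divisors supported on $E_Y$, which has the following properties on every chart.
\begin{description}
\item[\rm(V1)] We have $t_jU_\gamma=U_{\gamma-e_j}$. For each $\gamma$, we have $U_{\gamma+\epsilon\one}=U_\gamma$ for small $\epsilon>0$.
\item[\rm(V2)] The quotients $\cM/U_\gamma$ are strict.
\item[\rm(V3)] For any $\gamma,\gamma'$, some product of operators $L(\theta)+c\lambda$ with $L(\gamma')<c\le L(\gamma)$ maps $U_\gamma$ into $U_{\gamma'}$. Here $L$ runs through a fixed finite set of non-zero linear forms with non-negative coefficients.
\end{description}
Such a filtration is unique (Lemma \ref{lem;unique}). For $r=1$ these conditions amount to those in \cite[\S1.2]{Moc}. In general they are an $\cR$-module version of the conditions by which Davis and Yang \cite{DY} characterize Sabbah's multi-filtration \cite{Sab87}.

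\subsection{Main result}
\label{ss;main}

Let $\pi:(X,D)\to(S,E)$ be a morphism of pairs which is \emph{log smooth}, i.e., $\pi^*\Omega^1_S(\log E)$ is a subbundle of $\Omega^1_X(\log D)$. Let $\Omega^k_\pi$ be the $k$-th exterior power of the quotient. Let $f:X\to\PP^1$ be any morphism whose pole divisor $P=f^*(\infty)$ is supported on $D$.

Let $(V,\nabla,F)$ underlie a non-zero graded polarizable admissible variation of rational mixed Hodge structure on $X\setminus D$. For a real divisor $A=\sum a_iD_i$ supported on $D$, let $V_A$ be the Deligne extension whose residue along $D_i$ has eigenvalues in $[-a_i,-a_i+1)$. We put
\[
 \cV_A=\bigoplus_m\lambda^{-m}F^mV_A,\qquad
 \cV[*D]=\cR_X\cdot\cV_D\subset\cV_0(*D).
\]
For the trivial variation, $\cV_A=\cO_X([A])[\lambda]$, where $[A]$ is the integral part.

Put $T=\C_\tau\times S$ and $E_T=\{\tau=0\}\cup(\C_\tau\times E)$. A real divisor supported on $E_T$ is written $(\alpha,\beta)$, where $\alpha\in\R$ and $\beta$ is supported on $E$. Let $\iota:\C_\tau\times X\to X\times T$ be the embedding $(\tau,x)\mapsto(x,\tau,\pi(x))$. We study
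\[
 \cM=\iota_\dagger\Bigl(\cV[*D](*P)[\tau,\tau^{-1}]\,e^{\tau f/\lambda}\Bigr)(*E)
\]
on the pair $(X\times T,X\times E_T)$. The de Rham complex relative to $X\times T\to T$, placed in degrees $0,\dots,\dim X$, is denoted by $\DR_X$.

\paragraph{Kontsevich complexes}
Put $\Omega^k_f=\{\omega\in\Omega^k_\pi\mid df\wedge\omega\in\Omega^{k+1}_\pi\}$. The \emph{relative Kontsevich complex} and the \emph{extended Kontsevich complex} have the terms
\begin{align*}
 \Omega^k_f(\alpha,\beta)&=\cV_{\alpha P+\pi^*\beta}[\tau]\otimes\Omega^k_f
 &&(0\le\alpha<1),\\
 \cK^k_{\alpha,\beta}&=\bigoplus_{j\in\Z,\ \alpha+j\ge0}\tau^j\,\cV_{(\alpha+j)P+\pi^*\beta}\otimes\Omega^k_\pi
 &&(\alpha\in\R),
\end{align*}
and the differential $\lambda\nabla+\tau df$. The first is a subcomplex of the second. We also regard them as complexes on $\C_\tau\times X$, and hence on $X\times T$.

Let $C\subset X$ be the zero set of $df$ as a section of $\Omega^1_\pi(P)$. We say that $f$ is \emph{transversal} if $C\cap P=\emptyset$. The residues of $df/f$ show that $f$ is transversal if no component of $P$ lies over $E$. In particular, $f$ is always transversal over $S\setminus E$.

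\begin{theorem}
\label{thm;main}
\mbox{}
\begin{description}
\item[\rm(i)] The module $\cM$ has a $V$-filtration, and for every $(\alpha,\beta)$ there is a natural $\cO_T[\lambda]$-linear quasi-isomorphism
\[
 \cK^\bullet_{\alpha,\beta}\simeq\DR_X\bigl(U_{\alpha,\beta}\cM\bigr)[\dim S].
\]
\item[\rm(ii)] Let $0\le\alpha<1$. The inclusion $\Omega^\bullet_f(\alpha,\beta)\to\cK^\bullet_{\alpha,\beta}$ is a quasi-isomorphism if and only if $f$ is transversal.
\end{description}
\end{theorem}

Mochizuki's theorem is the case in which $S$ is a point and $V$ is trivial (see Remark \ref{rem;analytic}).

\subsection{Applications}

In this subsection $\pi$ is also assumed to be \emph{projective and flat}. Every semistable family is allowed, and the fibres $X_s$ need not be reduced. By resolution of singularities, any family of smooth quasi-projective varieties with functions over a curve has such a model, once finitely many fibres are removed.

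We consider the complex $\cA^\bullet_\beta=(V_{\pi^*\beta}(*P)\otimes\Omega^\bullet_\pi,\nabla+df)$ with the filtration
\[
 F^\mu\cA^k_\beta=\sum_{m\ge\mu-k}F^mV_{(m+k-\mu)P+\pi^*\beta}\otimes\Omega^k_\pi
 \qquad(\mu\in\R).
\]
For trivial $V$ this is $\Omega^k_\pi([(k-\mu)P+\pi^*\beta])$ if $k\ge\mu$, and zero otherwise. Thus it is the relative form of Yu's irregular Hodge filtration \cite{Yu}. The sheaf $H^i_\beta=R^i\pi_*\cA^\bullet_\beta$ carries the Gauss--Manin connection. It need not be $\cO_S$-coherent along $E$. The following theorem has no hypothesis on $f$.

\begin{theorem}
\label{thm;free}
\mbox{}
\begin{description}
\item[\rm(i)] For each $i$, the sheaves $R^i\pi_*\cK^\bullet_{\alpha,\beta}$ form the $V$-filtration along $E_T$ of their inductive limit. They are flat over $\cO_S[\lambda]$.
\item[\rm(ii)] For all $i$, $\mu$ and $\beta$, the sheaf $R^i\pi_*F^\mu\cA^\bullet_\beta$ is locally free of finite rank, commutes with any base change, and injects into $H^i_\beta$.
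\end{description}
\end{theorem}

Flatness cannot be omitted. If $\pi$ is the blow-up of $\C^2$ at the origin and $f=t_1/t_2$, then for trivial $V$ we have $\pi_*F^{-1}\cA_0=\cO_S+\cO_Sf$, which is not locally free.

The steps of the filtration need not be subbundles of each other, as one sees for $X=S=\C_t$ and $f=1/t$. The next theorem says that irregularity is the only obstruction.

\begin{theorem}
\label{thm;regular}
Fix $i$, $\alpha$ and $\beta$. The following conditions are equivalent.
\begin{description}
\item[\rm(a)] The Gauss--Manin connection on $H^i_\beta(*E)$ is regular along $E$.
\item[\rm(b)] $R^i\pi_*\cK^\bullet_{\alpha,\beta}$ is locally free of finite rank over $\cO_S[\lambda,\tau]$.
\item[\rm(c)] $R^i\pi_*\bigl(F^{p-\alpha}\cA^\bullet_\beta/F^{p+1-\alpha}\cA^\bullet_\beta\bigr)$ is locally free for every $p\in\Z$.
\end{description}
They hold whenever $f$ is transversal.
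\end{theorem}

In particular, the theorem of Esnault, Sabbah and Yu remains true on singular fibres.

\begin{corollary}
\label{cor;dim}
If $f$ is transversal, then the dimension of
\[
 \HH^i\bigl(X_s,\ \Omega^\bullet_f([\alpha P+\pi^*\beta])_{|X_s},\ \lambda d+\tau df\bigr)
\]
is independent of $s\in S$, $(\lambda,\tau)\in\C^2$, $0\le\alpha<1$ and $\beta$.
\end{corollary}

For an irregular connection, the canonical extensions are the Deligne--Malgrange lattices \cite{Mal}. To compute them, we use a finite non-empty set $\cI$ of regular functions on $S\setminus E$ with the following properties.
\begin{description}
\item[\rm(I1)] For $\ga,\gb\in\cI$, the functions $f-\ga$ and $\ga-\gb$ extend to morphisms $X\to\PP^1$ and $S\to\PP^1$.
\item[\rm(I2)] Let $P_\ga$ be the pole divisor of $f-\ga$, and let $Q=\min_{\ga\in\cI}P_\ga$, taken coefficientwise. The closure of $C\setminus\pi^{-1}(E)$ does not meet $Q$.
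\end{description}
If $S$ is a curve, such a set always exists after a finite base change and a modification over $E$ (Lemma \ref{lem;exist}). If $\dim S>1$, its existence is an assumption.

\begin{theorem}
\label{thm;DM}
Put $\cQ^\bullet_\beta=(\cV_{\pi^*\beta}(*Q)\otimes\Omega^\bullet_\pi,\lambda\nabla+df)$.
\begin{description}
\item[\rm(i)] $R^i\pi_*\cQ^\bullet_\beta$ is locally free of finite rank over $\cO_S[\lambda]$.
\item[\rm(ii)] Its restriction $\cL$ to $\lambda=1$ is a Deligne--Malgrange lattice of $H^i_\beta(*E)$. More precisely, its completion at any $s\in S$ is a direct sum $\bigoplus\widehat\cL_\ga$, indexed by representatives of $\cI$ modulo $\cO_{S,s}$. The connection $\nabla-d\ga$ is logarithmic on $\widehat\cL_\ga$, and its residue along $E_j$ has eigenvalues in $[-\beta_j,-\beta_j+1)$.
\item[\rm(iii)] If the section $df$ of $\Omega^1_\pi(Q)$ has no zero on $Q$, then $\cQ^\bullet_\beta$ is quasi-isomorphic to the Kontsevich complex $\Omega^\bullet_f(0,\beta)_{|\tau=1}$.
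\end{description}
\end{theorem}

The closest earlier results are the following. Sabbah and Yu \cite{SY} established the strictness of the irregular Hodge filtration for exponentially twisted mixed Hodge modules. Qin and Zhang \cite{QZ} proved the deformation invariance of the irregular Hodge numbers of non-degenerate functions. Wang \cite{Wan} constructed the irregular Hodge bundles of smooth families with fixed pole orders, which corresponds to $E=\emptyset$. Harder and Lee \cite{HL} studied quasi-stable degenerations over a disc, and proved the filtered statement on the central fibre for certain toric families by tropical methods. The last three papers permit a mild indeterminacy of $f$, and the last two permit stacks; we consider neither here. The formal structure of exponential Gauss--Manin systems over a curve, without lattices, was studied by Roucairol \cite{Rou}.

Our proof replaces $\C_\tau\times X$ by a line bundle $Z$ over $X$ on which $\tau f$ is a regular function. This is the incidence construction familiar from the comparison of the Fourier and Radon transforms \cite{DE}. On $Z$, the extended Kontsevich complex is a relative logarithmic de Rham complex. As a result we need only Saito's theory, and we use neither wild harmonic bundles nor the theorems of \cite{ESY,Moc}.

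\paragraph{Outline of the paper}
In \S\ref{s;hodge} we study logarithmic direct images without an exponential factor. The main point is their Cohen--Macaulay property. In \S\ref{s;twist} we add the exponential factor and prove Theorem \ref{thm;main}. The applications are proved in \S\ref{s;cons}.

\section{The case of Hodge modules}
\label{s;hodge}

\subsection{Preliminary}

\paragraph{Push-forward}
Let $h:(Z,D_Z)\to(Y,E_Y)$ be a morphism of pairs. A left $\Rl_Z$-module $\cN$ is an $\cO_Z[\lambda]$-module with a flat logarithmic $\lambda$-connection. It has the de Rham complex $\DR^{\log}(\cN)=\Omega^\bullet_Z(\log D_Z)\otimes\cN$. For a left $\Rl_Y$-module $\cP$ we put
\[
 h_+(\cN;\cP)=Rh_*\DR^{\log}\bigl(\cN\otimes_{\cO_Z[\lambda]}h^*\cP\bigr),
 \qquad h_+\cN=h_+(\cN;\Rl_Y).
\]
Then $h_+\cN$ is a complex of right $\Rl_Y$-modules. We pass between right and left modules by means of $\Omega^{\dim Y}_Y(\log E_Y)$. On a chart, this changes the sign of $\theta_j$.

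If $\cN$ is graded with $\deg\lambda=1$, we give the $k$-forms degree $-k$, so that the differentials have degree zero. We use the graded Nakayama lemma for modules whose grading is bounded below. The ring $\Rl_Y/\lambda$ is the ring of functions on the logarithmic cotangent bundle $T^*_{\log}Y$. The zero module counts as Cohen--Macaulay of any dimension.

\paragraph{Results from Hodge theory}
Let $W$ be a variation on $Z\setminus D_Z$ as in \S\ref{ss;main}, with the Rees modules $\cW_A$. We use the following facts.
\begin{description}
\item[\rm(H1)] The filtration induced on $W_A$ has locally free graded pieces. Hence $\cW_A$ is locally free over $\cO_Z[\lambda]$ (\cite{Kas}, \cite[3.10--3.11]{Sai90}).
\item[\rm(H2)] $\cW[*D_Z]$ is the Rees module of a mixed Hodge module. The corresponding right module is resolved by $\DR^{\log}(\cW_0\otimes\cR_Z)[\dim Z]$. This is the filtered logarithmic comparison theorem, written with induced modules \cite[3.11, 3.27]{Sai90}.
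\item[\rm(H3)] The cohomology sheaves of a projective direct image of the Rees module of a mixed Hodge module are again such Rees modules, and so are strict \cite[2.14]{Sai90}. The reduction modulo $\lambda$ of such a module on $Y$ is Cohen--Macaulay of pure dimension $\dim Y$ on $T^*Y$ (\cite[5.1.13]{Sai88}, applied to the weight graded pieces).
\end{description}

The Higgs field $\vartheta=\Gr_F\nabla$ is nilpotent. We shall often use the following consequence.

\begin{lemma}
\label{lem;koszul}
For a $1$-form $\eta$, the Koszul complex with differential $\vartheta+\eta$ is acyclic where $\eta\ne0$. Its top cohomology is non-zero at every zero of $\eta$.
\end{lemma}
\pf
If $\eta(v)=1$, contraction with $v$ is a homotopy from zero to the automorphism $1+\vartheta(v)$. For the second claim, the images of commuting nilpotent endomorphisms of a non-zero vector space do not span that space.
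\qed

\subsection{Uniqueness of $V$-filtrations}

The following argument adapts the idea of \cite{DY} of localizing with respect to the $\theta_j$.

\begin{lemma}
\label{lem;unique}
An $\cR_Y(*E_Y)$-module has at most one $V$-filtration.
\end{lemma}
\pf
Let $U$ and $U'$ be two of them on a chart. By coherence and (V1), there is $N$ such that $U_\delta\subset U'_{\delta+N\one}$ for all $\delta$. Fix $\gamma$. Choose $\epsilon>0$ with $U'_{\gamma+\epsilon\one}=U'_\gamma$, and then $k>0$ with $k\epsilon>N$.

For $\sigma\in\C^r$ put $\delta=\operatorname{Re}\sigma+k(\gamma-\operatorname{Re}\sigma)$. Take products $b_1,b_2$ as in (V3) with
\[
 b_1U_\gamma\subset U_\delta,\qquad b_2U'_{\delta+N\one}\subset U'_{\gamma+\epsilon\one}.
\]
If a factor $L(\theta)+c\lambda$ vanishes at $(\theta,\lambda)=(-\sigma,1)$, then $L(\delta)-c=k(L(\gamma)-c)$. For a factor of $b_1$ this contradicts $L(\delta)<c\le L(\gamma)$. For a factor of $b_2$ it contradicts the inequalities $L(\gamma)-c<-\epsilon L(\one)$ and $L(\delta)-c\ge-NL(\one)$.

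Thus the homogeneous polynomials in $(\theta,\lambda)$ which map $U_\gamma$ into $U'_\gamma$ have no common zero with $\lambda\ne0$. By the Nullstellensatz, a power of $\lambda$ maps $U_\gamma$ into $U'_\gamma$. Now (V2) gives $U_\gamma\subset U'_\gamma$, and we conclude by symmetry.
\qed

\subsection{Logarithmic direct images}

\subsubsection{Statement}

For a component $D_i$ of $D_Z$, let $L_i(\gamma)=\sum_j\nu_{ij}\gamma_j$ be the coefficient of $D_i$ in $h^*\gamma$.

\begin{proposition}
\label{prop;log}
Suppose that $h$ is projective. Let $\cH^k_\gamma$ be the $k$-th cohomology sheaf of $h_+\cW_{h^*\gamma}$.
\begin{description}
\item[\rm(i)] $\cH^k_\gamma$ is coherent and strict, and $\cH^k_\gamma/\lambda$ is Cohen--Macaulay of pure dimension $\dim Y$ on $T^*_{\log}Y$.
\item[\rm(ii)] The $\cH^k_\gamma$ inject into their inductive limit and form its $V$-filtration. In {\rm(V3)} it suffices to use the forms $L_i$ of the components which meet the inverse image of the chart.
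\end{description}
\end{proposition}

This proposition is close to the direct image and freeness theorems of Davis and Yang \cite{DY}. The method of specializing a formal exponent to real values is taken from their work and from \cite{DV}. We give a direct proof of the form that we need.

We may assume that $Y$ is a chart, and we identify sheaves on $Y$ with their global sections. Put $n=\dim Y$. Modulo $\lambda$, the complex $h_+\cW_{h^*\gamma}$ is the proper direct image of a complex of coherent sheaves on $Z\times_YT^*_{\log}Y$ with differential $\vartheta+h^*\xi$. Its cohomology is therefore coherent. By Lemma \ref{lem;koszul}, it is supported in
\[
 \Sigma=\bigl\{(h(z),\xi)\in T^*_{\log}Y\bigm| z\in Z,\ h^*\xi=0\text{ in }T^*_{\log,z}Z\bigr\}.
\]
The same holds for its submodule $\cH^k_\gamma/\lambda$. By Nakayama's lemma, $\cH^k_\gamma$ is coherent.

\subsubsection{Proof of Proposition \ref{prop;log} (i)}

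Let $u_1,\dots,u_r$ be central variables of degree one. We make $\cP=\cR_Y[u]$ a left $\Rl_Y$-module through the ring homomorphism which sends $\theta_j$ to $\theta_j+u_j$ and fixes the functions and the $\lambda\partial_{y_l}$. Let $\zeta_j$ be the class of $\lambda\partial_{t_j}$ modulo $\lambda$. Then $\theta_j$ is sent to $t_j\zeta_j+u_j$, so that $\cP/\lambda$ is the polynomial ring over $\Rl_Y/\lambda$ in $\zeta_1,\dots,\zeta_r$. Consequently $\cP$ is free over $\Rl_Y$, with a basis of monomials in the $\lambda\partial_{t_j}$.

For $a\in\mathbb Q^r$ and $0\le m\le r$, put
\[
 v_j=u_j-a_j\lambda,\qquad
 M^k_m=H^k\bigl(h_+(\cW_{h^*\gamma};\,\cP/(v_1,\dots,v_m))\bigr).
\]
We have $M^k_0=\cH^k_\gamma\otimes_{\Rl_Y}\cP$, and exact sequences
\begin{equation}
\label{eq;les}
 M^k_{m-1}\xrightarrow{\ v_m\ }M^k_{m-1}\longrightarrow M^k_m
 \longrightarrow M^{k+1}_{m-1}\xrightarrow{\ v_m\ }M^{k+1}_{m-1}.
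\end{equation}
All these modules are graded and finitely generated over the noetherian ring $\cR_Y[u]$. Let $N^k_m\subset M^k_m$ be the submodule of elements killed by a power of $\lambda$.

Fix $\epsilon>0$ such that $\cW_{h^*(\gamma+\epsilon\one)}=\cW_{h^*\gamma}$. We choose the rational numbers $a_m\in(\gamma_m,\gamma_m+\epsilon)$ successively, so that $v_m$ is injective on $M^k_{m-1}/N^k_{m-1}$ for all $k$. This is possible because the kernels for distinct values of $a_m$ are submodules whose sum is direct, so that only finitely many are non-zero.

Let $W'$ be the tensor product of $W$ with the pull-back of $(\cO,d+\sum a_j\,dt_j/t_j)$. The second factor has finite monodromy. Hence, as a filtered flat bundle, $W'$ is a direct summand of an admissible variation. The lattice $W_{h^*\gamma}=W_{h^*a}$ has residue eigenvalues in $[0,1)$ for the connection of $W'$. It follows that $M^k_r=H^k(h_+(\cW'_0;\cR_Y))$. By (H2) and (H3), we have $N^k_r=0$, and $M^k_r/\lambda$ is Cohen--Macaulay of pure dimension $n$.

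Suppose that $N^k_m=0$ for all $k$. The choice of $a_m$ and (\ref{eq;les}) give injections
\[
 N^k_{m-1}/v_mN^k_{m-1}\hookrightarrow M^k_{m-1}/v_mM^k_{m-1}\hookrightarrow M^k_m.
\]
The left-hand module is $\lambda$-power torsion, so it vanishes. By Nakayama's lemma, $N^k_{m-1}=0$. Therefore $v_m$ is injective on every $M^k_{m-1}$, with cokernel $M^k_m$. As this cokernel has no $\lambda$-torsion, $u_m$ is injective on $M^k_{m-1}/\lambda$, with cokernel $M^k_m/\lambda$.

By descending induction, $M^k_0$ has no $\lambda$-torsion, and $u_1,\dots,u_r$ is a regular sequence on $M^k_0/\lambda$ with quotient $M^k_r/\lambda$. Thus $M^k_0/\lambda$ is Cohen--Macaulay of dimension $n+r$ along $u=0$. The locus where this property fails is closed and conic, so it is empty. Since
\[
 M^k_0/\lambda=(\cH^k_\gamma/\lambda)[\zeta_1,\dots,\zeta_r],
\]
the module $\cH^k_\gamma/\lambda$ is Cohen--Macaulay of pure dimension $n$. Finally $\cH^k_\gamma\subset M^k_0$ is graded and has no $\lambda$-torsion, so it is strict.
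\qed

\subsubsection{Proof of Proposition \ref{prop;log} (ii)}

\begin{lemma}
\label{lem;dim}
The part of $\Sigma$ lying over $E_Y$ has dimension less than $n$.
\end{lemma}
\pf
Let $Z_I$ be the set of points which lie on $D_i$ exactly for $i\in I$. Suppose that it maps to the analogous stratum $Y_J$, with $J\ne\emptyset$. The lattice
\[
 \Lambda=\{c\in\Z^J\mid L_i(c)=0\text{ for all }i\in I\}
\]
has rank less than $|J|$. For $c\in\Lambda$, the function $h^*(t^c)$ is a unit along $Z_I$. We obtain a morphism
\[
 g:Z_I\longrightarrow Y'=Y_J\times\operatorname{Hom}(\Lambda,\C^*),\qquad\dim Y'<n.
\]
Write a logarithmic covector at $h(z)$ as $\xi=\xi'+\sum_{j\in J}c_j\,dt_j/t_j$, with $\xi'\in T^*Y_J$. Suppose that $h^*\xi=0$ at $z\in Z_I$. The residues show that $c\in\Lambda\otimes\C$. Then $(\xi',c)$ is a covector of $Y'$ at $g(z)$, and $g^*(\xi',c)=0$ at $z$.

Stratify $Z_I$ so that each stratum maps submersively onto a smooth locally closed subvariety of $Y'$. Our covector belongs to the conormal bundle of one of these subvarieties. These finitely many bundles have dimension $\dim Y'$, and their points determine $(h(z),\xi)$.
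\qed

A Cohen--Macaulay module has no embedded components. By (i) and Lemma \ref{lem;dim}, each $t_j$ is injective on $\cH^k_\gamma/\lambda$. It is then injective on $\cH^k_\gamma$, because an element of its kernel is divisible by every power of $\lambda$. It also follows that $\cH^k_\gamma(*E_Y)/\cH^k_\gamma$ has no $\lambda$-torsion, and so is strict.

Since $\Rl_Yt_j=t_j\Rl_Y$, right multiplication by $t_j$ is an isomorphism from $h_+\cW_{h^*\gamma}$ to $h_+\cW_{h^*(\gamma-e_j)}$. Hence the inductive limit is $\cH^k_\gamma(*E_Y)$. This proves the injectivity, (V1) and (V2).

It remains to prove (V3). Let $A=\min(h^*\gamma,h^*\gamma')$. The module $\cW_{h^*\gamma}/\cW_A$ has a finite filtration whose quotients have the form $\cE=\cW_{A'}/\cW_{A'-\epsilon D_i}$, with $\epsilon$ small. Here the coefficient $c$ of $D_i$ in $A'$ satisfies $L_i(\gamma')<c\le L_i(\gamma)$. The module $\cE$ is killed by the ideal of $D_i$, and $\Res+c\lambda$ is nilpotent on it, where $\Res$ is the residue of $\lambda\nabla$ along $D_i$.

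If $x_i$ is a local equation of $D_i$, then $x_i\partial_{x_i}$ defines a global section of $\Theta_Z(\log D_Z)_{|D_i}$. By Cartan's formula, contraction with it makes $\Res\otimes1+1\otimes L_i(\theta)$ null-homotopic on $\DR^{\log}(\cE\otimes h^*\Rl_Y)$. In this formula $L_i(\theta)$ acts by left multiplication. It is central modulo the $t_j$ with $\nu_{ij}>0$, and these vanish on $D_i$. We may therefore let it act by right multiplication. After passing to left modules, $L_i(\theta)+c\lambda$ is nilpotent on the cohomology of $h_+\cE$.

Thus a product of the required form kills the cohomology of $h_+(\cW_{h^*\gamma}/\cW_A)$. It maps $\cH^k_\gamma$ into the image of $H^k(h_+\cW_A)$, which is contained in $\cH^k_{\gamma'}$.
\qed

\section{The case of exponential twists}
\label{s;twist}

\subsection{A line bundle over $X$}

We return to the setting of \S\ref{ss;main}. Consider the line bundle
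\[
 \rho:Z=\Spec_X\bigoplus_{j\ge0}\tau^j\cO_X(jP)\longrightarrow X,
\]
with zero section $Z_0$ and divisor $D_Z=Z_0\cup\rho^{-1}(D)$. Both $\tau$ and $w=\tau f$ are regular on $Z$, and the divisor of $\tau$ is $Z_0+\rho^*P$. The sections $1$ and $f$ generate $\cO_X(P)$, so $(\rho,\tau,w):Z\to X\times\C^2$ is a closed immersion. We have
\begin{equation}
\label{eq;forms}
 \Omega^1_Z(\log D_Z)=\rho^*\Omega^1_X(\log D)\oplus\cO_Z\,d\tau/\tau.
\end{equation}
Hence $\varpi=(\tau,\pi\rho):(Z,D_Z)\to(T,E_T)$ is log smooth, and its sheaves of relative forms are the $\rho^*\Omega^k_\pi$.

Put $W=\rho^*V$. For $\gamma=(\alpha,\beta)$, let $\cN_\gamma$ be the module $\cW_{\varpi^*\gamma}$ with the $\lambda$-connection $\lambda\nabla+dw$. Since $\cW_{\varpi^*\gamma}=(\rho^*\cV_{\alpha P+\pi^*\beta})([\alpha]Z_0)$, we have
\begin{equation}
\label{eq;K}
 \cK^\bullet_{\alpha,\beta}=\rho_*\bigl(\cN_\gamma\otimes\rho^*\Omega^\bullet_\pi\bigr).
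\end{equation}
The \emph{total grading} is the one in which $\tau$ also has degree one. The differential in (\ref{eq;K}) has degree zero for it, and it is bounded below on $\rho_*\cN_\gamma$.

\subsection{$V$-filtrations of the twisted direct images}

Let $q:Z\to B$ be one of the two morphisms
\[
 (\rho,\varpi):Z\to X\times T,\qquad\varpi:Z\to T.
\]
In the second case we assume that $\pi$ is projective. In both cases, the divisor of $B$ is the inverse image of $E_T$, and $h=(q,w):Z\to Y=B\times\C_w$ is projective. Let $\cG^k_\gamma$ be the $k$-th cohomology sheaf of $q_+\cN_\gamma$.

\begin{proposition}
\label{prop;twist}
The $\cG^k_\gamma$ are strict and form the $V$-filtration of their inductive limit, with the forms $L_i$ of Proposition {\rm\ref{prop;log}}. The module $\cG^k_\gamma/\lambda$ is Cohen--Macaulay of pure dimension $\dim B$ on $T^*_{\log}B\times\C_w$. It is supported in
\begin{equation}
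\label{eq;supp}
 \bigl\{(q(z),\xi,w(z))\bigm| dw+q^*\xi=0\text{ in }T^*_{\log,z}Z\bigr\}.
\end{equation}
\end{proposition}
\pf
We use a partial Fourier transform, in the spirit of \cite{Sab99}. We identify modules on $Y$ with their direct images on $B$. Put $\eth=\lambda\partial_w$. The left module $\Rl_Y/\Rl_Y(\eth-1)$ is the pull-back of $\Rl_B$, with $dw$ added to its $\lambda$-connection. Hence $q_+\cN_\gamma$ is the cone of the right action of $\eth-1$ on $h_+\cW_{h^*\gamma}$.

For the grading of \S\ref{s;hodge}, $\eth$ has degree one. Thus $\eth-1$ is injective on every graded right module, and the functor $\Phi(M)=M/M(\eth-1)$ is exact on such modules. We obtain $\cG^k_\gamma=\Phi(\cH^k_\gamma)$. The injectivity, (V1) and (V3) follow from Proposition \ref{prop;log}. So does the absence of $\lambda$-torsion in $\cG^k_\gamma$ and in $\cG^k_\gamma(*E_T)/\cG^k_\gamma$. These two modules carry the total grading, so they are strict.

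The module $\cG^k_\gamma/\lambda$ is the quotient of $\cH^k_\gamma/\lambda$ by the non-zero-divisor $\eth-1$. This gives the Cohen--Macaulay property. Lemma \ref{lem;koszul} gives the bound (\ref{eq;supp}) for the support.

It remains to check coherence over $\Rl_B$. Contracting the equation in (\ref{eq;supp}) with the Euler vector field of $Z\to X$, we get $w=-\xi(\tau\partial_\tau)$. Hence $\cG^k_\gamma/\lambda$ is coherent on $T^*_{\log}B$. We conclude by Nakayama's lemma for the total grading.
\qed

\subsection{Quasi-isomorphisms}

Put $\omega_T=\Omega^{\dim T}_T(\log E_T)$.

\begin{lemma}
\label{lem;relative}
The exterior product and the inclusion $\cO_T[\lambda]\subset\Rl_T$ give a quasi-isomorphism
\[
 \cN_\gamma\otimes\rho^*\Omega^\bullet_\pi\otimes\varpi^*\omega_T
 \longrightarrow
 \DR^{\log}\bigl(\cN_\gamma\otimes\varpi^*\Rl_T\bigr)[\dim T].
\]
\end{lemma}
\pf
The map commutes with the differentials, because $\omega_T$ has zero product with the logarithmic $1$-forms of $T$. Filter the target by the order of the operator minus the degree of the form. This filtration is exhaustive and bounded below. Its graded differential is the product with $\sum\xi_l\,\varpi^*\eta_l$, where $(\eta_l)$ is a frame of $\Omega^1_T(\log E_T)$ and the $\xi_l$ are the dual variables. By log smoothness, the $\varpi^*\eta_l$ are part of a frame. The cohomology of this Koszul complex is therefore the graded object of the source.
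\qed

The next argument is the relative form of the comparison between Kontsevich's and Yu's complexes in \cite[\S1]{ESY}.

\begin{lemma}
\label{lem;small}
Let $R$ be an effective divisor supported on $D$. Suppose that $df$ is a section of $\Omega^1_\pi(R)$ without zeros on $R$. Then, for any $A$, the inclusion
\[
 \cV_A[\tau]\otimes\Omega^\bullet_f\longrightarrow
 \bigoplus_{j\ge0}\tau^j\cV_A(jR)\otimes\Omega^\bullet_\pi
\]
is a quasi-isomorphism for the differential $\lambda\nabla+\tau df$.
\end{lemma}
\pf
Let $J_N$ be the subcomplex of the target whose $k$-th term is generated over $\C[\tau]$ by the summands with $j\le N+k$. This filtration is exhaustive and bounded below, and $\lambda\nabla$ maps $J_N$ into $J_{N-1}$. For $N>0$, the quotient $J_N/J_{N-1}$ is a Koszul complex of $df$ on the scheme $R$, so it is acyclic. For $N=-p\le0$, it is the tensor product of $\cV_A[\tau]$ with
\[
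 \Omega^p_\pi\xrightarrow{df}\Omega^{p+1}_\pi(R)_{|R}
 \xrightarrow{df}\Omega^{p+2}_\pi(2R)_{|R}\longrightarrow\cdots,
\]
which is a resolution of $\Omega^p_f$. On the source, $J$ induces the filtration by the degree of forms. Hence the inclusion is a filtered quasi-isomorphism.
\qed

\subsection{Proof of Theorem \ref{thm;main}}

We take $B=X\times T$. The inductive limit of the $q_+\cN_\gamma$ is the localization of $q_+\cN_0$ along $E_T$. The part of $Z$ over $T\setminus E_T$ is
\[
 Z^\circ=\C^*_\tau\times\bigl(X\setminus(P\cup\pi^{-1}E)\bigr).
\]
On $Z^\circ$, the map $q$ is an affine open embedding followed by $\iota$. We twist the resolution in (H2) by the automorphism $\lambda v\mapsto\lambda v+v(w)$ of $\cR_{Z^\circ}$. This shows that the localization of $q_+\cN_0[\dim Z]$ is the usual direct image of $\cV[*D][\tau^{\pm1}]e^{\tau f/\lambda}$ from $Z^\circ$. That direct image is $\cM$, placed in degree zero.

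By Proposition \ref{prop;twist}, $\cG^k_\gamma=0$ for $k\ne\dim Z$, and the modules $U_\gamma\cM=\cG^{\dim Z}_\gamma$ form the $V$-filtration of $\cM$. Thus $q_+\cN_\gamma[\dim Z]$ is a resolution of the right module corresponding to $U_\gamma\cM$.

Let $p:B\to T$ be the projection. We tensor this resolution over $\Rl_B$ with the Spencer resolution of $p^*\Rl_T$ in the $X$-direction. From $U_\gamma\cM$ we obtain $\DR_X(U_\gamma\cM)\otimes\omega_T[\dim X]$. The augmented Spencer complex is a bounded exact complex of flat $\cO_B[\lambda]$-modules, so it stays exact after applying $\cN_\gamma\otimes q^*$. From $q_+\cN_\gamma[\dim Z]$ we therefore obtain
\[
 q_*\DR^{\log}\bigl(\cN_\gamma\otimes\varpi^*\Rl_T\bigr)[\dim Z].
\]
Since $q$ is affine, Lemma \ref{lem;relative} and (\ref{eq;K}) identify this with $\cK^\bullet_{\alpha,\beta}\otimes\omega_T[\dim X-\dim S]$. This proves (i).

If $f$ is transversal, the inclusion in (ii) is a quasi-isomorphism by Lemma \ref{lem;small} with $R=P$. Conversely, suppose that it is a quasi-isomorphism. All the terms are strict, so it remains one modulo $\lambda$. The top cohomology of $\cK^\bullet_{\alpha,\beta}/\lambda$ is then coherent over $\cO_X[\tau]$. By (\ref{eq;K}) and Lemma \ref{lem;koszul}, it is the direct image of a coherent sheaf on $Z$ whose support contains $\rho^{-1}(C)$. Hence $\rho^{-1}(C)$ is finite over $\C_\tau\times X$. For $x\in P$, the line $\rho^{-1}(x)$ maps to the single point $(0,x)$. It follows that $C\cap P=\emptyset$.
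\qed

\begin{remark}
\label{rem;analytic}
\rm
If $S$ is a point and $V$ is trivial, the analytification of $\cM$ is the module $\widetilde\cM$ of \cite{Moc}. The above resolution of $U_\gamma\cM$ is $\Rl_B$-linear, so it can be analytified. The other steps use only the exactness of $\cO$-linear complexes, and they apply equally to the analytified sheaves. Rescaling the $k$-forms by $\lambda^{-k}$ gives the analytic statement \cite[Theorem 1.1]{Moc}.
\end{remark}

\section{Consequences}
\label{s;cons}

From now on $\pi$ is projective and flat. We may assume that $S$ is a chart.

\subsection{Preliminary}

For $s\in S$, let $X'_s$ be the scheme-theoretic closure of $X_s\setminus P$ in $X_s$.

\begin{lemma}
\label{lem;sard}
Let $t_1,\dots,t_r$ define the components of $E$ through $s$.
\begin{description}
\item[\rm(i)] For $x\in X_s$, let $\nu_j(x)$ be the vector of the orders of $\pi^*t_j$ along the components of $D$ through $x$. Then $\nu_1(x),\dots,\nu_r(x)$ are linearly independent.
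\item[\rm(ii)] Let $\varphi$ be regular near a locally closed subset $\Gamma\subset X_s$. If the section $d\varphi$ of $\Omega^1_\pi$ vanishes at every point of $\Gamma$, then $\varphi(\Gamma)$ is finite.
\item[\rm(iii)] We have $C\cap P\cap X'_s=\emptyset$.
\end{description}
\end{lemma}
\pf
(i) A relation would give two distinct monomials in the $t_j$ which generate the same ideal of $\cO_{X,x}$. This is impossible, because $\cO_{X,x}$ is faithfully flat over $\cO_{S,s}$.

(ii) At $x\in\Gamma$ we have $d\varphi=\sum c_j\,dt_j/t_j+\sum c'_l\,dy_l$ in $T^*_{\log,x}X$. Taking residues and using (i), we get $c_j=0$. Thus the ordinary covector $d\varphi-\sum c'_l\,dy_l$ is conormal to the stratum of $D$ through $x$. The $y_l$ are constant on $X_s$. Hence $\varphi$ is constant on every smooth connected subvariety of $\Gamma$ which lies in one stratum, and finitely many of these cover $\Gamma$.

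(iii) Suppose that $x$ lies in the intersection. At $x$, the covector $df/f$ comes from $S$. Its residues show that $P=\sum c_j\operatorname{div}(\pi^*t_j)$ near $x$, for some $c_j\in\C$. Any neighbourhood of $x$ contains a point $x'\in X_s\setminus P$. By (i) at $x'$, all the $c_j$ vanish. This contradicts $x\in P$.
\qed

\begin{lemma}
\label{lem;constant}
The $\C[\tau^{\pm1}]$-modules
\[
 \HH^i\bigl(X_s,\ (V_{\pi^*\beta}(*P)\otimes\Omega^\bullet_\pi)_{|X_s}[\tau^{\pm1}],\ \nabla+\tau df\bigr)
\]
are free of finite rank.
\end{lemma}
\pf
The complex is the union of the subcomplexes with terms $(V_{\pi^*\beta}((N+k)P)\otimes\Omega^k_\pi)_{|X'_s}[\tau^{\pm1}]$, for $N\ge0$. The successive quotients are Koszul complexes of $\tau df$ on $X'_s\cap P$. They are acyclic by Lemma \ref{lem;sard} (iii). Hence the cohomology is finitely generated. The operator $\partial_\tau+f$ commutes with the differential and defines a connection on the cohomology, which is therefore free.
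\qed

\subsection{Proof of Theorem \ref{thm;free}}
\label{ss;free}

Put $G^i=R^i\pi_*\cK^\bullet_{\alpha,\beta}$, with the total grading. Each graded piece $G^i_d$ is $\cO_S$-coherent. By Lemma \ref{lem;relative}, $G^i$ is the left module $\cG^{i+\dim T}_{\alpha,\beta}$ for $B=T$. Proposition \ref{prop;twist} gives the first claim of (i). By (V1) and (V2), the sequence $\tau,\lambda$ is regular on $G^i$. As $G^i$ is graded and bounded below, any two independent linear forms in $\lambda,\tau$ form a regular sequence on it.

\paragraph{Flatness}
By strictness, $G^i/\lambda$ is the hypercohomology of $\cK^\bullet_{\alpha,\beta}/\lambda$. By (\ref{eq;K}), this comes from an $\cO_Z$-linear complex of coherent sheaves on $Z$, which is proper over $S\times\C^2_{\tau,w}$. Thus $G^i/\lambda$ is finite over $\cO_S[\tau,w]$. Depth and dimension are preserved by finite morphisms. Hence Proposition \ref{prop;twist} shows that $G^i/\lambda$ is Cohen--Macaulay of pure dimension $\dim S+1$ over this ring.

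By Lemma \ref{lem;koszul}, its support is contained in the image of $Z_0\cup\rho^{-1}(C)$. The set $f(C\cap X_s)\subset\PP^1$ is finite by Lemma \ref{lem;sard} (ii). Therefore the fibre of the support over $s$ is contained in finitely many lines of $\C^2$. It follows that a regular system of parameters of $\cO_{S,s}$ is part of a system of parameters of $G^i/\lambda$ at each closed point of that fibre. It is thus a regular sequence, and $G^i/\lambda$ is flat over $\cO_S$.

The graded pieces of $G^i/\lambda$ are then projective, and $\lambda$ is injective on $G^i$. Hence $G^i\simeq(G^i/\lambda)[\lambda]$ as a graded $\cO_S[\lambda]$-module. This completes the proof of (i).

A \v Cech complex of $\cK^\bullet_{\alpha,\beta}$ is bounded, and its terms and its cohomology are $\cO_S$-flat. Its cohomology therefore commutes with any base change. In particular, $G^i(s)=G^i\otimes\C(s)$ is the hypercohomology on $X_s$.

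\begin{lemma}
\label{lem;inj}
For every $c\in\C$ and $s\in S$, the element $\lambda-c\tau$ is injective on $G^i(s)$.
\end{lemma}
\pf
The case $c=0$ has just been proved. Let $c\ne0$, and let $g$ be a homogeneous element of the kernel. Setting $\lambda=1$ is an exact functor on graded modules. Thus $(G^i(s)/(\lambda-1))[\tau^{-1}]$ is the module of Lemma \ref{lem;constant}. The image of $g$ there is killed by $1-c\tau$, so it is zero. Hence $(\lambda\tau)^Ng=0$ for some $N$. Since $\lambda g=c\tau g$, we get $\lambda^{2N}g=0$, and so $g=0$.
\qed

\paragraph{The irregular Hodge filtration}
By (H1) and (\ref{eq;K}), the terms of $\cK^\bullet_{\alpha,\beta}/(\lambda-\tau)$ come from locally free $\cO_Z$-modules. They therefore embed in their localizations at $\tau$. The summand $\tau^j\lambda^{-m}F^mV_{(\alpha+j)P+\pi^*\beta}\otimes\Omega^k_\pi$ has degree $j-m-k$. Comparing with the definition of $F^\mu$, we see that the part of degree $-p$ is $F^{p-\alpha}\cA^\bullet_\beta$. Multiplication by $\tau$ corresponds to the inclusions between these complexes. Since $\lambda-\tau$ is injective on every $G^i$, we obtain
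\begin{equation}
\label{eq;rees}
 G^i/(\lambda-\tau)=\bigoplus_{p\in\Z}R^i\pi_*F^{p-\alpha}\cA^\bullet_\beta.
\end{equation}
By Lemma \ref{lem;inj}, the maps of vector bundles $\lambda-\tau:G^i_{d-1}\to G^i_d$ are injective on each fibre. Hence the summands of (\ref{eq;rees}) are locally free. Base change follows as before. Finally, $\tau$ is injective on (\ref{eq;rees}), so each summand injects into the inductive limit $H^i_\beta$.
\qed

\subsection{Proof of Theorem \ref{thm;regular}}

By (\ref{eq;rees}) and the injectivity of $\tau$, the module $\overline G=G^i/(\lambda,\tau)$ is the direct sum of the sheaves in (c). We compare the three conditions with the following one.
\begin{description}
\item[\rm(d)] $\overline G$ is coherent over $\cO_S$.
\end{description}
Suppose that $f$ is transversal. On $Z_0\cup\rho^{-1}(C)$, the equation $\tau=0$ then implies $w=0$. So $w$ is nilpotent on the finite $\cO_S[w]$-module $\overline G$, and (d) holds. In particular, (d) always holds over $S\setminus E$.

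Assume (d). By Nakayama's lemma, $G^i/\lambda$ is finite over $\cO_S[\tau]$. It is Cohen--Macaulay of pure dimension $\dim S+1$, so it is locally free. Since $\lambda$ is injective on $G^i$, we obtain (b). Clearly (b) implies (c). Almost all graded pieces of $\overline G$ vanish over $S\setminus E$, so (c) implies (d).

The action of $\Rl_S$ on $G^i$ induces the Gauss--Manin connection on $H^i_\beta=G^i/(\lambda-1,\tau-1)$. Under (b), $H^i_\beta$ is a coherent logarithmic lattice, which gives (a).

It remains to deduce (d) from (a). Consider a point of (\ref{eq;supp}) with $\tau=0$ and $w\ne0$, and let $\xi_S$ be the component of $\xi$ along $S$. The point $z$ lies over $P$, and (\ref{eq;forms}) gives $w\,df/f+\pi^*\xi_S=0$. The residues of $df/f$ are not all zero, so $\xi_S\ne0$. Thus the support of $\overline G$ meets $\{\xi_S=0\}$ only where $w=-\xi(\tau\partial_\tau)=0$. By Nakayama's lemma, $\overline G$ is finitely generated over $\Rl_S/\lambda$, and (\ref{eq;rees}) is finitely generated over $\Rl_S$.

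Hence $H^i_\beta$ is finitely generated over the ring of logarithmic differential operators. It is torsion-free by Theorem \ref{thm;free}, so it is contained in $H^i_\beta(*E)$. Under (a), the latter is an increasing union of coherent logarithmic lattices. One of them contains $H^i_\beta$, which is therefore coherent. Its filtration by the summands of (\ref{eq;rees}) is then finite, and this is (d).
\qed

\paragraph{Proof of Corollary \ref{cor;dim}}
Near $P$, the form $df/f$ is part of a frame of $\Omega^1_\pi$. There $\Omega^k_f=(df/f)\wedge\Omega^{k-1}_\pi+\Omega^k_\pi(-P)$, so $\Omega^k_f$ is locally free. By Theorems \ref{thm;main} and \ref{thm;regular}, all direct images of $\Omega^\bullet_f(\alpha,\beta)$ are locally free on $S\times\C^2$. Hence they commute with base change. Over $S\setminus E$ and at $\lambda=\tau=1$, they do not depend on $(\alpha,\beta)$.
\qed

\subsection{Proof of Theorem \ref{thm;DM}}

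The relative differentials of $f$ and $f-\ga$ agree, so $df$ is a section of $\Omega^1_\pi(Q)$. Let $C_Q$ be its zero set. Claim (iii) follows from Lemma \ref{lem;small} with $R=Q$, because setting $\tau=1$ is exact on graded modules.

\subsubsection{Components of the critical set}

\begin{lemma}
\label{lem;comp}
Near any point of $X$, the divisors $P_\ga$ are totally ordered. Let $\Gamma$ be a connected component of $C_Q\cap X_s$. Then either $\Gamma\cap Q=\emptyset$, or $\Gamma\subset Q$ and there is $\ga\in\cI$ such that $Q=P_\ga$ near $\Gamma$.
\end{lemma}
\pf
To compare $P_\ga$ and $P_\gb$ near $x$, we may assume that $f-\ga$, $f-\gb$ and $\ga-\gb$ all have a pole at $x$; the other cases are clear. By (I1), each is a unit times a Laurent monomial in the local equations $x_i$ of $D$. After removing the common factor, their linear relation reads $g_1x^a+g_2x^b+g_3x^c=0$. Here the $g_l$ are units, and the three monomials are pairwise coprime. If $a_i>0$ and $b_j>0$, then $x^c\in(x_i,x_j)$, which is impossible. Hence $a=0$ or $b=0$. This proves the first claim. It also shows that $Q$ has support $\bigcap P_\ga$, and that each $\varphi_{\ga\gb}=(f-\ga)/(f-\gb)$ is a morphism to $\PP^1$ near $Q$.

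By Lemma \ref{lem;sard} (ii), each $f-\ga:\Gamma\to\PP^1$ takes finitely many values, and so is constant. If one of these constants is finite, then $\Gamma\cap Q=\emptyset$. Otherwise $\Gamma\subset Q$. In that case, where $\varphi_{\ga\gb}$ is a unit we have
\[
 d\varphi_{\ga\gb}/\varphi_{\ga\gb}=\bigl((f-\ga)^{-1}-(f-\gb)^{-1}\bigr)\,df
 \quad\text{in }\Omega^1_\pi.
\]
The first factor on the right is a section of $\cO_X(-Q)$, so the product vanishes on $\Gamma$. By the same lemma, $\varphi_{\ga\gb}$ is constant on $\Gamma$. Choose $\ga$ such that $P_\ga$ is minimal at one point of $\Gamma$. Then all $\varphi_{\ga\gb}$ are finite at that point, hence on the whole of $\Gamma$. Thus $Q=P_\ga$ near $\Gamma$.
\qed

\subsubsection{Coherence}

For $R=Q$ or $R=P_\ga$, let $\cC^\bullet_d(R)$ be the complex with terms
\[
 \cC^k_d(R)=\bigoplus_m\Gr^m_FV_{\pi^*\beta}\bigl((d+m+k)R\bigr)\otimes\Omega^k_\pi
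\]
and differential $\vartheta+df$. Choose $d_0$ such that $\Gr^m_FV=0$ for $m<-d_0$. For $d\ge d_0$, the complex $\cC^\bullet_d(P_\ga)$ is the part of degree $d$ of $\cK^\bullet_{0,\beta}/\lambda$ for the function $f-\ga$. By \S\ref{ss;free}, its direct images are locally free.

\begin{lemma}
\label{lem;vanish}
For $d>d_0$ we have $R\pi_*\bigl(\cC^\bullet_d(Q)/\cC^\bullet_{d-1}(Q)\bigr)=0$.
\end{lemma}
\pf
It suffices to check this after the base change to $\Spec\widehat\cO_{S,s}$, for each $s$. By properness, the connected components $\widehat\Gamma$ of $C_Q$ then correspond to the connected components $\Gamma$ of $C_Q\cap X_s$. By Lemma \ref{lem;koszul}, the hypercohomology of $\cC^\bullet_e(Q)$ is the direct sum of its hypercohomology groups with supports in the $\widehat\Gamma$.

If $\Gamma\cap Q=\emptyset$, then $\cC^\bullet_{d-1}(Q)\to\cC^\bullet_d(Q)$ is an isomorphism near $\widehat\Gamma$. If $\Gamma\subset Q$, then $Q=P_\ga$ near $\widehat\Gamma$ for some $\ga$, by Lemma \ref{lem;comp}. Hence $\widehat\Gamma$ is open and closed in the zero set of the section $df$ of $\Omega^1_\pi(P_\ga)$. For $e\ge d_0$, its contribution is a direct summand of the hypercohomology of $\cC^\bullet_e(P_\ga)$, and so is free. By (I2), $\widehat\Gamma$ lies over $E$, so the contribution is also torsion. It is therefore zero.
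\qed

The complex $\cQ^\bullet_\beta$ is the union of the subcomplexes
\[
 \cF^k_d=\sum_m\lambda^{-m}F^mV_{\pi^*\beta}\bigl((d+m+k)Q\bigr)[\lambda]\otimes\Omega^k_\pi,
\]
whose terms are coherent over $\cO_X[\lambda]$. Take a local splitting $V_{\pi^*\beta}=\bigoplus V^m$ of $F$. Then $\cF^k_d$ is the direct sum of the $\lambda^{-m}V^m((d+m+k)Q)[\lambda]\otimes\Omega^k_\pi$. The components $V^m\to V^{m'}$ of $\lambda\nabla$ with $m'\ge m$ map $\cF_d$ into $\cF_{d-1}$, and a change of splitting acts trivially on the quotient. Hence
\[
 \cF^\bullet_d/\cF^\bullet_{d-1}\simeq\bigl(\cC^\bullet_d(Q)/\cC^\bullet_{d-1}(Q)\bigr)[\lambda].
\]
By Lemma \ref{lem;vanish}, $R\pi_*\cQ^\bullet_\beta\simeq R\pi_*\cF^\bullet_{d_0}$. It is thus a perfect complex of $\cO_S[\lambda]$-modules.

\subsubsection{The formal decomposition}

Fix $s\in S$ with maximal ideal $\gm$, and let $X_n\subset X$ be defined by $\gm^n$. Let $\ga$ run through representatives of $\cI$ modulo $\cO_{S,s}$. By Lemma \ref{lem;comp}, the open sets $X_n\setminus P_\ga$ cover $X_n\setminus Q$. They are disjoint, because the difference of two representatives takes the value $\infty$ at $s$.

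Let $G^i_\ga$ be the module $G^i$ of \S\ref{ss;free} for the function $f-\ga$ and the index $(0,\beta)$. The inclusions $\cO_X(*Q)\subset\cO_X(*P_\ga)$ and the base change property of $G^i_\ga$ give
\begin{equation}
\label{eq;formal}
 \HH^i\bigl(X_n,\cQ^\bullet_{\beta|X_n}\bigr)\simeq
 \bigoplus_\ga G^i_\ga/(\gm^n,\tau-1).
\end{equation}
Hence the restriction maps from $X_n$ to $X_1=X_s$ are surjective. For $n=1$, the modules (\ref{eq;formal}) are strict by Lemma \ref{lem;inj}. So the further restriction to $\lambda=c$ is also surjective, for each $c\in\C$.

Represent $R\pi_*\cQ^\bullet_\beta$ at $(s,c)$ by a minimal complex of free modules. Modulo $\gm^n$, its cocycles surject onto the fibres of its terms. By Nakayama's lemma, its differentials vanish modulo $\gm^n$. This holds for every $n$, so they vanish, and (i) follows.

Now put $\lambda=1$ and $\cL_\ga=G^i_\ga/(\lambda-1,\tau-1)$. By (\ref{eq;formal}), the natural maps $\cL\to\cL_\ga$ induce $\widehat\cL\simeq\bigoplus\widehat\cL_\ga$. These maps are inclusions of submodules of $H^i_\beta(*E)$, so the decomposition is compatible with the meromorphic connection $\nabla$. The Gauss--Manin connection of $f-\ga$ is $\nabla-d\ga$, and it is logarithmic on $\cL_\ga$.

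To find the residues we use (V3) for $G^i_\ga$ over $\tau\ne0$. By Lemma \ref{lem;sard} (i), a component of $D$ lies over at most one component of $E$. Over $\tau\ne0$, each of the forms in Proposition \ref{prop;twist} is therefore a multiple of a single coordinate. Applying (V3) to $\beta$ and $\beta-e_j$, we see that the action of $\theta_j$ on $\cL_\ga/t_j\cL_\ga$ satisfies a polynomial with roots in $[-\beta_j,-\beta_j+1)$. This proves (ii).
\qed

\subsubsection{Models over a curve}

\begin{lemma}
\label{lem;exist}
Suppose that $\dim S=1$. After a finite base change, and a projective modification of the total space which is an isomorphism over $S\setminus E$, there is a set $\cI$ satisfying {\rm(I1)} and {\rm(I2)}.
\end{lemma}
\pf
Over $S\setminus E$, the set $C$ is proper and disjoint from $P$. By Lemma \ref{lem;sard} (ii), its image under $(\pi,f)$ is finite over $S\setminus E$. After a finite base change, the one-dimensional components of this image are graphs of regular functions. Let $\cI$ consist of these functions and $0$. If the total space has become disconnected, we treat its components separately.

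By resolution of singularities and of indeterminacies over $E$, we may assume that $(X,D)$ is a pair and that every $f-\ga$ is a morphism. As $S$ is a curve, $\pi$ is again flat and log smooth, and (I1) holds. An irreducible component of $C\setminus\pi^{-1}(E)$ either lies in a fibre over $S\setminus E$, or lies in the zero set of some $f-\ga$. In both cases its closure does not meet $Q$.
\qed

\begin{thebibliography}{99}

\bibitem{DE} A. D'Agnolo, M. Eastwood, Radon and Fourier transforms for $\mathcal D$-modules, Adv. Math. 180 (2003), 452--485.

\bibitem{DV} D. Davis, K. Vilonen, Unitary representations of real groups and localization theory for Hodge modules, arXiv:2309.13215.

\bibitem{DY} D. Davis, R. Yang, Multivariate $V$-filtrations and the Strong Monodromy Conjecture for hyperplane arrangements, arXiv:2605.25314.

\bibitem{ESY} H. Esnault, C. Sabbah, J.-D. Yu, $E_1$-degeneration of the irregular Hodge filtration (with an appendix by M. Saito), J. Reine Angew. Math. 729 (2017), 171--227.

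\bibitem{HL} A. Harder, S. Lee, Irregular Hodge numbers of stacky Clarke mirror pairs, arXiv:2408.09016.

\bibitem{IKN} L. Illusie, K. Kato, C. Nakayama, Quasi-unipotent logarithmic Riemann--Hilbert correspondences, J. Math. Sci. Univ. Tokyo 12 (2005), 1--66.

\bibitem{Kas} M. Kashiwara, A study of variation of mixed Hodge structure, Publ. RIMS 22 (1986), 991--1024.

\bibitem{KKP} L. Katzarkov, M. Kontsevich, T. Pantev, Bogomolov--Tian--Todorov theorems for Landau--Ginzburg models, J. Differential Geom. 105 (2017), 55--117.

\bibitem{Mal} B. Malgrange, Connexions m\'eromorphes, II: le r\'eseau canonique, Invent. Math. 124 (1996), 367--387.

\bibitem{Moc} T. Mochizuki, A twistor approach to the Kontsevich complexes, arXiv:1501.04145.

\bibitem{QZ} Y. Qin, D. Zhang, Classical and irregular Hodge numbers, arXiv:2603.06040.

\bibitem{Rou} C. Roucairol, Formal structure of direct image of holonomic $\mathcal D$-modules of exponential type, Manuscripta Math. 124 (2007), 299--318.

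\bibitem{Sab87} C. Sabbah, Proximit\'e \'evanescente I, Compositio Math. 62 (1987), 283--328.

\bibitem{Sab99} C. Sabbah, On a twisted de Rham complex, Tohoku Math. J. 51 (1999), 125--140.

\bibitem{SY} C. Sabbah, J.-D. Yu, On the irregular Hodge filtration of exponentially twisted mixed Hodge modules, Forum Math. Sigma 3 (2015), e9.

\bibitem{Sai88} M. Saito, Modules de Hodge polarisables, Publ. RIMS 24 (1988), 849--995.

\bibitem{Sai90} M. Saito, Mixed Hodge modules, Publ. RIMS 26 (1990), 221--333.

\bibitem{Ste} J. Steenbrink, Limits of Hodge structures, Invent. Math. 31 (1976), 229--257.

\bibitem{Wan} H. Wang, Irregular Hodge bundles for Deligne--Mumford Landau--Ginzburg families with fixed pole orders, arXiv:2609.26239.

\bibitem{Yu} J.-D. Yu, Irregular Hodge filtration on twisted de Rham cohomology, Manuscripta Math. 144 (2014), 99--133.

\end{thebibliography}

\end{document}
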